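\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IRbar}{\bar{\mathbb{R}}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Pay}{\mathsf{Pay}_s(\bar f)}
\newcommand{\PayPure}{\mathsf{Pay}^{\mathsf{pure}}_s(\bar f)}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

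\title{Two Ingredients at a Time: A Short Proof that Finite Mixing Suffices in Multi-Objective POMDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study countable partially observable Markov decision processes with several payoff functions. Main and Randour proved that a lottery over finitely many pure strategies can reproduce the expected payoff vector of any strategy if all expectations are finite, and can approximate it if they are merely well-defined.

We give a short, self-contained proof of both statements. The first follows from Fubini's theorem and an explicit rule for mixing strategies \textit{two at a time}. No separating or supporting hyperplane is needed. The second follows from the first by truncation, in a stronger form: all finite components are matched exactly.
\end{abstract}

\section{Introduction}\label{section:intro}

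\subparagraph*{The model.}
In a \textit{partially observable Markov decision process} (POMDP), a controller repeatedly chooses actions that influence a random sequence of states, of which it only sees observations. In the \textit{multi-objective} setting, the resulting infinite play is scored by $d$ payoff functions, and a strategy is judged by its vector of $d$ expected payoffs.

\subparagraph*{Randomised strategies.}
A compromise between several payoffs may be out of reach of \textit{pure} (deterministic) strategies. A \textit{behavioural} strategy can make a random choice at every step. A \textit{finite-support mixed} strategy makes only one: before the play starts, it draws a pure strategy from a finite list.

The main theorem of Main and Randour~\cite{MR25,MR26} says that this single draw is enough. Their payoffs are arbitrary measurable functions of the play. If expectations are finite under all strategies, then every expected payoff vector is a convex combination of those of pure strategies~\cite[Thm.~6.2]{MR25}. If they are well-defined under all strategies, then it is a limit of such combinations~\cite[Thm.~6.5]{MR25}. The difficulty in the first statement is that the convex hull of the pure payoffs need not be closed, so one cannot simply pass to a limit.

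\subparagraph*{A simple example.}
Consider a controller that may wait or stop at each step, and is paid the number of steps spent waiting. Let $\tau_k$ be the pure strategy that waits $k$ times and then stops. Tossing a fair coin at each step amounts to drawing $\tau_k$ with probability $2^{-(k+1)}$, and yields an expected payoff of $1$.

We regroup this lottery by pairing strategies that pay too much with one that pays too little. For $k\geq 1$, let $\kappa_k$ be the mixture that selects $\tau_k$ with probability $1/k$ and $\tau_0$ otherwise. If we draw $\kappa_k$ with probability $k\,2^{-(k+1)}$, then each pure strategy is selected with the same probability as before. However, \textit{every} item $\kappa_k$ of the new lottery has expected payoff exactly $1$. Since regrouping changes no expectation, a second payoff could be corrected next, by pairing the $\kappa_k$ among themselves. This would not disturb the first payoff, on which they all agree.

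\subparagraph*{Our contributions.}
We show that $d$ rounds of this regrouping prove the exact statement in full generality (Theorem~\ref{thm:exact}). Each round is justified by the one-line identity~\eqref{eq:pairing}. The argument only requires integrability under the strategy being imitated. Thanks to this, the approximate statement follows by truncating the payoffs, with no error on finite components (Theorem~\ref{thm:approx}). We also recover the bounds of~\cite{MR25} on the number of strategies to be mixed (Theorem~\ref{thm:support}).

We assume only the basic measure theory recalled in Section~\ref{section:prelim}. We prove what we need of Kuhn's theorem, and we use nothing about convex sets beyond their definition.

\subparagraph*{Related work.}
The proof in~\cite{MR25} starts from Kuhn's theorem and from an integral formula that rests on an induction over the Borel hierarchy. It then establishes a theorem on lexicographic optimisation, builds a sequence of supporting hyperplanes, and concludes by strong separation and a comparison of relative interiors. The approximate statement has its own proof, by discretisation. Our proof keeps only the integral formula, which it obtains directly from Fubini's theorem.

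A shorter proof than that of~\cite{MR25} can be assembled from two classical facts, and we follow the same division. The first is that a strategy is an average of pure strategies~\cite{Kuh53,Aum64,Fei96}. The device behind our Lemma~\ref{lem:average}, drawing all randomness in advance, is standard, and serves for single objectives in~\cite{CDGH15}. The second is that a convex subset of $\IR^d$ contains the mean of every integrable random vector with values in it (Lemma~\ref{lem:mean}). This can be found in the work of Richter~\cite{Ric57} and of Rubin and Wesler~\cite{RW58}; see also~\cite{BT06}, and~\cite{BHT26} for a recent use in games. Its usual proof is an induction on the dimension, in which each step invokes the supporting hyperplane theorem for convex sets that need not be closed. That theorem in turn needs a compactness or Hahn--Banach argument. A recent constructive approach to such statements uses randomised least squares and concentration estimates~\cite{BNT26}. We replace these tools by a formula: there is no hyperplane to find, because the coordinate hyperplanes through the mean will do.

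In dimension one, this formula is the well-known decomposition of a centred distribution into centred two-point distributions, used in Skorokhod's embedding~\cite[Sect.~8.1]{Dur19}. A planar analogue with three points appears in~\cite{Dom11}. Cancelling a coordinate by combining vectors of opposite signs is also the idea of Fourier--Motzkin elimination. Our observation is that iterating the one-dimensional formula proves Lemma~\ref{lem:mean}. We know of no earlier source for this proof.

Finally, finite mixtures have long been studied for total-reward criteria under perfect information. There, additional assumptions allow the pure strategies to be chosen stationary or Markov; see, e.g.,~\cite{FR12,DP25,LJC26}.

\subparagraph*{Outline.}
Definitions are gathered in Section~\ref{section:prelim}. Section~\ref{section:strategies} links behavioural and pure strategies. The pairing argument and the theorems are in Section~\ref{section:structure}.

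\section{Preliminaries}\label{section:prelim}

We work in the model of~\cite{MR25} and keep its notation.

\subparagraph*{Probability.}
Let $\IRbar=\IR\cup\{-\infty,+\infty\}$. We use the existence of countable products of probability spaces, the monotone convergence theorem, and the fact that two probability measures are equal if they agree on a generating family that is closed under finite intersections. We also use \textit{Fubini's theorem}: if $\mu$ and $\nu$ are probability measures and $F$ is $\mu\otimes\nu$-integrable, then the set of $x$ for which $F(x,\cdot)$ is $\nu$-integrable is measurable and has $\mu$-measure one, and on this set $x\mapsto\int F(x,\cdot)\ud\nu$ is $\mu$-integrable with integral $\int F\ud(\mu\otimes\nu)$. See, e.g.,~\cite{Dur19}. Vectors are integrated and compared component by component.

\subparagraph*{Partially observable Markov decision processes.}
A \textit{POMDP} is a tuple $(S,A,\delta,\mathcal{Z},\Obs)$. The sets $S$ of states, $A$ of actions and $\mathcal{Z}$ of observations are countable, and $\Obs\colon S\to\mathcal{Z}$. Each state $t$ has a non-empty set $A(t)\subseteq A$ of enabled actions, which depends only on $\Obs(t)$. For $a\in A(t)$, $\delta(t,a)$ is a distribution over $S$.

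A \textit{play} is an infinite sequence $s_0a_0s_1a_1\ldots$ with $a_\ell\in A(s_\ell)$ and $\delta(s_\ell,a_\ell)(s_{\ell+1})>0$ for all $\ell$. Its prefixes $h=s_0a_0\ldots s_r$ are \textit{histories}. We write $h_{\leq\ell}$ for $s_0a_0\ldots s_\ell$, and $\Obs(h)$ for the \textit{observed history} $\Obs(s_0)a_0\ldots\Obs(s_r)$. The \textit{cylinder} $\Cyl(h)$ consists of the plays that extend $h$. Plays carry the sigma-algebra generated by cylinders. Two cylinders are nested or disjoint, so a distribution over plays is determined by its values on cylinders.

From now on, a POMDP and an arbitrary initial state $s$ are fixed.

\subparagraph*{Strategies.}
A (behavioural) \textit{strategy} $\sigma$ maps each observed history to a distribution over the actions enabled at its end. We write $\sigma(h)$ for $\sigma(\Obs(h))$. A strategy is \textit{pure} if it only uses Dirac distributions, which we identify with actions. The distribution $\PP^\sigma_s$ is concentrated on the plays that start in $s$, and for $h=s_0a_0\ldots s_r$ with $s_0=s$,
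\begin{equation}\label{eq:cylinder}
  \PP^\sigma_s(\Cyl(h))=\prod_{\ell<r}\sigma(h_{\leq\ell})(a_\ell)\cdot\prod_{\ell<r}\delta(s_\ell,a_\ell)(s_{\ell+1}).
\end{equation}
The corresponding expectation is denoted by $\EE^\sigma_s$.

\subparagraph*{Payoffs.}
A \textit{payoff} is a measurable function $f$ from plays to $\IRbar$. Let $f^+=\max(f,0)$ and $f^-=\max(-f,0)$. We call $f$ \textit{universally integrable} if $f^+$ and $f^-$ both have finite expectation for every strategy and initial state. We call $f$ \textit{universally unambiguously integrable} if, for every strategy and initial state, at least one of them does. In either case, $\EE^\sigma_s(f)=\EE^\sigma_s(f^+)-\EE^\sigma_s(f^-)$.

We fix a tuple of payoffs $\bar f=(f_1,\ldots,f_d)$, to which these terms apply component-wise. The set $\Pay\subseteq\IRbar^d$ collects the vectors $\EE^\sigma_s(\bar f)$ of all strategies $\sigma$, and $\PayPure$ those of pure strategies. We write $\cl(D)$ for the closure of $D$ in $\IRbar^d$, and $\conv(D)$ for the set of finite convex combinations of elements of $D$, with the convention $0\cdot(\pm\infty)=0$.

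\section{Relating randomised and pure strategies}\label{section:strategies}

This section establishes the two instances of Kuhn's theorem that we need. First, the expected payoff of a strategy is an average of expected payoffs of pure strategies. To see this, we let the controller and the environment make all of their random choices before the play begins.

\begin{lemma}\label{lem:average}
  Let $\sigma$ be a strategy such that $\bar f$ is $\PP^\sigma_s$-integrable, and let $G$ be the set of pure strategies $\tau$ such that $\bar f$ is $\PP^\tau_s$-integrable. There is a probability measure $\mu$ on $G$ for which $\tau\mapsto\EE^\tau_s(\bar f)$ is integrable with mean $\EE^\sigma_s(\bar f)$.
\end{lemma}
\begin{proof}
  Draw, all independently, an action $\tau(o)$ according to $\sigma(o)$ for each observed history $o$, and a state $\theta(\ell,t,a)$ from the support of $\delta(t,a)$ according to $\delta(t,a)$ for each $\ell\in\IN$, $t\in S$ and $a\in A(t)$. Let $\mu$ and $\nu$ be the laws of the pure strategy $\tau$ and of the table $\theta$. Define the play $\out(\tau,\theta)=s_0a_0s_1\ldots$ by $s_0=s$ and
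  \[
    a_\ell=\tau(s_0a_0\ldots s_\ell),\qquad s_{\ell+1}=\theta(\ell,s_\ell,a_\ell).
  \]
  This play extends a given history $s_0a_0\ldots s_r$ starting in $s$ if and only if that history satisfies these equations for all $\ell<r$. They prescribe the values of $2r$ distinct draws. Hence $\out$ is measurable and, by~\eqref{eq:cylinder}, its law under $\mu\otimes\nu$ is $\PP^\sigma_s$. Likewise, for fixed $\tau$, the law of $\out(\tau,\cdot)$ under $\nu$ is $\PP^\tau_s$. Fubini's theorem for $\bar f\circ\out$ now gives $\mu(G)=1$ and the claim.
\end{proof}

Second, a behavioural strategy can imitate a finite mixture by conditioning on the actions played so far.

\begin{lemma}\label{lem:converse}
  If $\bar f$ is universally unambiguously integrable, then convex combinations of elements of $\PayPure$ are well-defined and belong to $\Pay$.
\end{lemma}
\begin{proof}
  Take pure strategies $\tau_1,\ldots,\tau_n$ and positive $\alpha_1,\ldots,\alpha_n$ with sum $1$. For a history $h=s_0a_0\ldots s_r$, let $w(h)$ be the sum of the $\alpha_m$ such that $\tau_m(h_{\leq\ell})=a_\ell$ for all $\ell<r$. Let $w(h,a)$ be the part of this sum for which also $\tau_m(h)=a$. Both depend on $h$ only through $\Obs(h)$. We thus define a strategy by $\sigma(h)(a)=w(h,a)/w(h)$ if $w(h)>0$, and $\sigma(h)=\tau_1(h)$ otherwise.

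  We have $w(s)=1$, and $w(h\,a\,t)=w(h,a)=w(h)\,\sigma(h)(a)$ for every history $h\,a\,t$. The first product in~\eqref{eq:cylinder} is therefore $w(h)$, which shows that $\PP^\sigma_s=\sum_m\alpha_m\PP^{\tau_m}_s$. In particular, $\EE^\sigma_s(f_j^\pm)=\sum_m\alpha_m\EE^{\tau_m}_s(f_j^\pm)$ for each $j$. One of these two sums is finite by assumption, and subtracting them gives $\EE^\sigma_s(f_j)=\sum_m\alpha_m\EE^{\tau_m}_s(f_j)$.
\end{proof}

\section{The structure of expected payoff sets}\label{section:structure}

We prove the exact statement in Section~\ref{section:exact} and deduce the approximate one in Section~\ref{section:approx}. Section~\ref{section:support}, on which neither depends, counts the strategies involved.

\subsection{Universally integrable payoffs}\label{section:exact}

\paragraph{Proof overview.}
We have to turn the average of Lemma~\ref{lem:average} into a finite one. We choose a component and draw two payoff vectors, one on each side of the mean in that component. We mix them in the proportion that makes this component exactly right. If each pair is weighted by its gap in that component, the mean of the whole vector is preserved. Once all components have been treated, almost every outcome is a finite mixture that equals the mean.

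\paragraph{Formal statement and proof.}
We state the argument for an arbitrary convex set, which need not be closed or even measurable.

\begin{lemma}\label{lem:mean}
  Let $C\subseteq\IR^d$ be convex. The mean of any integrable random vector with values in $C$ belongs to $C$.
\end{lemma}
\begin{proof}
  Let $X$ be such a vector, on a probability space $(\Omega,\mu)$. After a translation, its mean is $\mathbf{0}$. Suppose that some component $U=X_j$ is not almost surely zero. Let $\Omega_+=\{U>0\}$ and $\Omega_-=\{U\leq0\}$. As $U$ has mean zero,
  \[
    c:=\int_{\Omega_+}U\ud\mu=-\int_{\Omega_-}U\ud\mu>0.
  \]
  On the set of pairs $(x,y)\in\Omega_+\times\Omega_-$, define a vector and a positive measure by
  \[
    Z(x,y)=\frac{U(x)X(y)-U(y)X(x)}{U(x)-U(y)},
    \qquad
    \mathrm{d}\rho=\frac{U(x)-U(y)}{c}\ud\mu(x)\ud\mu(y).
  \]
  The vector $Z(x,y)$ is a convex combination of $X(x)$ and $X(y)$, so it lies in $C$. We have $Z_j=0$, and any component that vanishes $\mu$-almost everywhere in $X$ vanishes $\rho$-almost everywhere in $Z$. For every $\mu$-integrable $g$, the products $U(x)g(y)$ and $U(y)g(x)$ are integrable and their integrals factorise, so
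  \begin{equation}\label{eq:pairing}
    \iint_{\Omega_+\times\Omega_-}\frac{U(x)g(y)-U(y)g(x)}{c}\ud\mu(x)\ud\mu(y)
    =\int_{\Omega_-}g\ud\mu+\int_{\Omega_+}g\ud\mu
    =\int_\Omega g\ud\mu.
  \end{equation}
  For $g=1$, this says that $\rho$ is a probability measure. For $g=X$, it says that $Z$ is $\rho$-integrable with mean $\mathbf{0}$.

  We may therefore replace $(X,\mu)$ by $(Z,\rho)$, gaining a component that is almost surely zero. After at most $d$ replacements, we have a random vector with values in $C$ that is almost surely $\mathbf{0}$. Hence $\mathbf{0}\in C$.
\end{proof}

The second assertion of the next theorem is~\cite[Thm.~6.2]{MR25}.

\begin{theorem}\label{thm:exact}
  Let $\sigma$ be a strategy such that $\bar f$ is $\PP^\sigma_s$-integrable. Then $\EE^\sigma_s(\bar f)$ is a convex combination of finitely many vectors $\EE^\tau_s(\bar f)$, where each $\tau$ is a pure strategy such that $\bar f$ is $\PP^\tau_s$-integrable. If $\bar f$ is universally integrable, then
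  \[
    \Pay=\conv(\PayPure).
  \]
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:mean} to the random vector $\tau\mapsto\EE^\tau_s(\bar f)$ of Lemma~\ref{lem:average}, with $C$ the convex hull of its image. This gives the first assertion, and with it the inclusion from left to right. Lemma~\ref{lem:converse} gives the other inclusion.
\end{proof}

The lexicographic theorem~\cite[Thm.~5.1]{MR25}, on which the original proof relies, is now a consequence, as is~\cite[Cor.~6.3]{MR25}.

\begin{corollary}
  Let $\bar f$ be universally integrable and $\bq\in\Pay$. Some element of $\PayPure$ is lexicographically at least $\bq$. If $\bq$ is an extreme point of $\Pay$, then $\bq\in\PayPure$.
\end{corollary}
\begin{proof}
  Write $\bq$ as a convex combination of elements of $\PayPure$. They are not all lexicographically smaller than $\bq$, because the vectors with this property form a convex set. If $\bq$ is extreme, it is one of them by definition.
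\end{proof}

\subsection{Universally unambiguously integrable payoffs}\label{section:approx}

\paragraph{Proof overview.}
Finite mixtures cannot always match a vector with infinite components~\cite[Ex.~6.3]{MR25}. We cap the payoffs responsible for these components at a high level, and match the capped payoffs exactly. Removing the caps can only move these components in the desired direction.

\paragraph{Formal statement and proof.}
The following contains~\cite[Thm.~6.5]{MR25}, where an error $\varepsilon>0$ is allowed on finite components.

\begin{theorem}\label{thm:approx}
  Let $\bar f$ be universally unambiguously integrable, $\bq\in\Pay$ and $M\in\IR$. There exists $\bp\in\conv(\PayPure)$ such that, for all $1\leq j\leq d$,
  \[
    p_j=q_j\ \text{ if } q_j\in\IR,\qquad
    p_j\geq M\ \text{ if } q_j=+\infty,\qquad
    p_j\leq -M\ \text{ if } q_j=-\infty.
  \]
  Moreover, $\cl(\Pay)=\cl(\conv(\PayPure))$.
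\end{theorem}
\begin{proof}
  Let $\bq=\EE^\sigma_s(\bar f)$. For $N\in\IN$, let $g_j$ be $f_j$, $\min(f_j,N)$ or $\max(f_j,-N)$ according to whether $q_j$ is real, $+\infty$ or $-\infty$. In the first case, $g_j$ is $\PP^\sigma_s$-integrable. In the second, $\EE^\sigma_s(f_j^-)$ is finite, so $g_j=\min(f_j^+,N)-f_j^-$ is $\PP^\sigma_s$-integrable, and $\EE^\sigma_s(g_j)\geq M$ for large $N$ by monotone convergence. The third case is symmetric. Fix $N$ large enough for all $j$.

  Theorem~\ref{thm:exact}, applied to $\bar g=(g_1,\ldots,g_d)$, expresses $\EE^\sigma_s(\bar g)$ as a finite convex combination $\sum_m\alpha_m\EE^{\tau_m}_s(\bar g)$ with pure $\tau_m$. The vector $\bp=\sum_m\alpha_m\EE^{\tau_m}_s(\bar f)$ is as required, since $f_j=g_j$, $f_j\geq g_j$ and $f_j\leq g_j$ in the three respective cases.

  As $M\to+\infty$, these vectors converge to $\bq$ in $\IRbar^d$. Thus $\Pay\subseteq\cl(\conv(\PayPure))$, and Lemma~\ref{lem:converse} completes the equality of closures.
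\end{proof}

\subsection{Bounding the support of mixed strategies}\label{section:support}

We finish with the bounds of~\cite[Thm.~6.6]{MR25}. They show that $d+1$ pure strategies suffice to match or approximate an expected payoff as above. We adapt the usual proof of Carath\'eodory's theorem: preserving a component costs one linear equation, whether it is finite or infinite.

\begin{theorem}\label{thm:support}
  Let $\bar f$ be universally unambiguously integrable, and let $\bq$ be a convex combination of $\bp^{(1)},\ldots,\bp^{(n)}\in\PayPure$. Then $\bq$ equals a convex combination of at most $d+1$ of these vectors, and is less than or equal to a convex combination of at most $d$ of them.
\end{theorem}
\begin{proof}
  After discarding vectors, we may assume that $\bq=\sum_{m=1}^n\alpha_m\bp^{(m)}$ with $n$ minimal, so that all $\alpha_m$ are positive. For an unknown $\gamma\in\IR^n$, consider the equation $\sum_m\gamma_m=0$ and one further equation for each component $j$:
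  \begin{itemize}
  \item if $q_j$ is real, then so are all $p^{(m)}_j$, and we require $\sum_m\gamma_mp^{(m)}_j=0$;
  \item otherwise, we choose $m_j$ with $p_j^{(m_j)}=q_j$, and we require $\gamma_{m_j}=0$.
  \end{itemize}
  Given $\gamma\neq\mathbf{0}$ with sum zero, take the largest $\lambda>0$ such that all $\alpha_m+\lambda\gamma_m$ are non-negative. These coefficients define a convex combination of fewer than $n$ vectors. Its component $j$ is still $q_j$ whenever $\gamma$ satisfies the equation for $j$. By minimality, the $d+1$ equations have no non-zero common solution, and so $n\leq d+1$.

  For the second claim, only the case $n=d+1$ remains. Some $q_j$ is then real, since otherwise $\bq=\frac1d\sum_j\bp^{(m_j)}$ would contradict minimality. Drop the equation for this $j$. The other $d$ equations have a solution $\gamma\neq\mathbf{0}$, whose sign we choose so that $\sum_m\gamma_mp^{(m)}_j\geq0$. The resulting combination uses at most $d$ vectors, does not decrease component $j$, and preserves all other components.
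\end{proof}

\begin{thebibliography}{CDGH15}

\bibitem[Aum64]{Aum64}
Robert J. Aumann.
Mixed and behavior strategies in infinite extensive games.
In {\em Advances in Game Theory}, pages 627--650. Princeton University Press, 1964.

\bibitem[BHT26]{BHT26}
L\'eonard Brice, Thomas A. Henzinger, and K. S. Thejaswini.
Dicey games: Shared sources of randomness in distributed systems.
arXiv:2601.18303, 2026.

\bibitem[BNT26]{BNT26}
Filip B\v{e}l\'{\i}k, Akil Narayan, and John Turnage.
Constructive Tchakaloff results and well-conditioned quadrature through randomized least squares.
arXiv:2609.09506, 2026.

\bibitem[BT06]{BT06}
Christian Bayer and Josef Teichmann.
The proof of Tchakaloff's theorem.
{\em Proceedings of the American Mathematical Society}, 134(10):3035--3040, 2006.

\bibitem[CDGH15]{CDGH15}
Krishnendu Chatterjee, Laurent Doyen, Hugo Gimbert, and Thomas A. Henzinger.
Randomness for free.
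{\em Information and Computation}, 245:3--16, 2015.

\bibitem[Dom11]{Dom11}
Victor Domansky.
Symmetric representations of distributions over $\mathbb{R}^2$ by distributions with not more than three-point supports.
arXiv:1103.0174, 2011.

\bibitem[DP25]{DP25}
Fran\c{c}ois Dufour and Tom\'as Prieto-Rumeau.
Absorbing Markov decision processes: Geometric properties and sufficiency of finite mixtures of deterministic policies.
arXiv:2512.17511, 2025.

\bibitem[Dur19]{Dur19}
Rick Durrett.
{\em Probability: Theory and Examples}.
Cambridge University Press, 5th edition, 2019.

\bibitem[Fei96]{Fei96}
Eugene A. Feinberg.
On measurability and representation of strategic measures in Markov decision processes.
In {\em Statistics, Probability and Game Theory: Papers in Honor of David Blackwell}, pages 29--43. Institute of Mathematical Statistics, 1996.

\bibitem[FR12]{FR12}
Eugene A. Feinberg and Uriel G. Rothblum.
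Splitting randomized stationary policies in total-reward Markov decision processes.
{\em Mathematics of Operations Research}, 37(1):129--153, 2012.

\bibitem[Kuh53]{Kuh53}
Harold W. Kuhn.
Extensive games and the problem of information.
In {\em Contributions to the Theory of Games II}, pages 193--216. Princeton University Press, 1953.

\bibitem[LJC26]{LJC26}
\'Alvaro L\'opez-Caro, Anders Jonsson, and Miguel Calvo-Fullana.
A convex analytic theory for nonstationary constrained Markov decision processes with Borel spaces.
arXiv:2612.38091, 2026.

\bibitem[MR25]{MR25}
James C. A. Main and Mickael Randour.
Mixing any cocktail with limited ingredients: On the structure of payoff sets in multi-objective POMDPs and its impact on randomised strategies.
arXiv:2502.18296, 2025. Statement numbers and comparisons of proofs refer to this version.

\bibitem[MR26]{MR26}
James C. A. Main and Mickael Randour.
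Mixing any cocktail with limited ingredients: On the structure of payoff sets in multi-objective POMDPs and its impact on randomised strategies.
In {\em Proceedings of LICS 2026}, volume 380 of {\em LIPIcs}, article 68, 2026.

\bibitem[Ric57]{Ric57}
Hans Richter.
Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten.
{\em Bl\"atter der Deutschen Gesellschaft f\"ur Versicherungsmathematik}, 3:147--162, 1957.

\bibitem[RW58]{RW58}
Herman Rubin and Oscar Wesler.
A note on convexity in Euclidean $n$-space.
{\em Proceedings of the American Mathematical Society}, 9:522--523, 1958.

\end{thebibliography}

\end{document}
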